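\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,cite}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\br{{\cal B}}
\def\Bd{\bar B_d\to\mu^+\mu^-}
\def\Bs{\bar B_s\to\mu^+\mu^-}
\def\Bds{\bar B_{d,s}\to\mu^+\mu^-}
\def\MFV{\overline{\rm MFV}}
\def\sm{{\rm SM}}
\def\diag{{\rm diag}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\eq#1{Eq.~(\ref{#1})}

\begin{document}

\begin{center}
{\boldmath\bf\Large Sharp bounds on $\br(\Bd)/\br(\Bs)$\\[2mm]
in the MSSM with modified minimal\\[2mm] flavour violation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
With non-degenerate squarks, the ratio $R\equiv\br(\Bd)/\br(\Bs)$ can differ
from its Standard Model value even if all flavour violation comes from the
Cabibbo-Kobayashi-Maskawa (CKM) matrix. For squark masses aligned with the
up-type quarks, its range has been known from one-loop parameter scans. We
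determine this range in closed form, to all orders in perturbation theory.
If the CKM phase is the only CP-violating phase and $m_{d,s}$ are neglected,
then $\kappa\tan^2(\chi/2)\le R\le\kappa\cot^2(\chi/2)$, where
$\sin\chi=\sin2\theta_{12}\sin\delta$ and $\kappa$ is a known hadronic
factor. The bounds hold in a class of models much wider than the Minimal
Supersymmetric Standard Model (MSSM), and are attained in that class.
Numerically they are $0.998\,R_\sm$ and $15$. For heavy superpartners and
large $\tan\beta$ we find the allowed region of the two branching fractions
and relate an excess in $R$ to the $K_L$--$K_S$ mass difference. For
degenerate right-handed down squarks, and barring cancellations in
$\Delta M_K$, present data then give $0.96\lesssim R/R_\sm\lesssim1.22$,
strange quark mass included. This interval is much narrower than the recent
LHCb measurement.
\end{abstract}

%***********************
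\section{Introduction}
%***********************

In the Standard Model (SM), the ratio of the branching fractions
$\br_q\equiv\br(\bar B_q\to\mu^+\mu^-)$ is
\be\label{rsm}
 R_\sm=\left.\frac{\br_d}{\br_s}\right|_\sm
 =\kappa\left|\frac{V_{td}}{V_{ts}}\right|^2,\qquad
 \kappa\simeq\frac{\tau_{B_d}M_{B_d}f_{B_d}^2}{\tau_{B_s}M_{B_s}f_{B_s}^2}
 \simeq0.67 .
\ee
For the time-integrated ratio, denoted by a bar, the prediction is
$\bar R_\sm=0.0280\pm0.0016$ \cite{bbs}. LHCb has now reported evidence for
the $B_d$ mode, and finds \cite{lhcb}
\be\label{exp}
 \bar R=0.035^{+0.014}_{-0.012},\qquad
 \bar\br_s=(3.25\pm0.29)\times10^{-9},
\ee
where we have added the errors in quadrature.

Equation (\ref{rsm}) survives under minimal flavour violation (MFV), where
the first two generations are nearly degenerate \cite{dgis,gmfv}. Bobeth,
Ewerth, Kr\"uger and Urban \cite{urban,beku} showed that it can fail if one
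only demands that the CKM matrix be the sole source of flavour violation.
They called this framework modified minimal flavour violation ($\MFV$); a
closely related one is aligned flavour violation \cite{afv}. In their
scenario (C) of the MSSM, a one-loop scan at large $\tan\beta$ gave
\be\label{scan}
 0.026\lesssim R\lesssim 2.863\quad\mbox{(constrained)},\qquad
 0.026\lesssim R\lesssim 20.636\quad\mbox{(unconstrained)},
\ee
without or with the experimental constraints of 2002 relaxed. They
attributed the lower edge, $R\gtrsim0.95\,R_\sm$, to the structure of the CKM
matrix.

Now that $R$ is measured, one would like to know whether this edge is an
exact property of the theory, and how large $R$ can still be. We show that
both ends of the range are fixed, to all orders, by the Cabibbo angle and the
CKM phase. The same argument limits CP violation in $\Bs$. We then show that
kaon mixing removes almost all of the range above $R_\sm$ when the
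right-handed down squarks are degenerate.

Two earlier results are close to ours. Fleischer and Recksiegel \cite{fr}
obtained lower bounds on $b\to d$ penguin decays within the SM by minimizing
over unknown hadronic parameters. The minimization in Sec.~\ref{range} is of
the same kind. The new step is to show that the short-distance coefficients of
a whole class of extensions of the SM have the form needed for it. Dedes and
Pilaftsis \cite{dp} derived the resummed Higgs couplings that we use in
Sec.~\ref{higgs}, and applied them to both $\Delta M_K$ and $\Bds$. We
eliminate the squark parameters between these observables, as was done for
$\Delta M_s$ and $\br_s$ in Ref.~\cite{bcrs}. To our knowledge the resulting
bound on $R$ has not been given before.

The paper is organized as follows. Section~\ref{mfv} isolates the property of
scenario (C) on which the argument rests, and Sec.~\ref{heff} derives its
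consequence for the effective Hamiltonian. The bounds on $R$ are proved in
Sec.~\ref{range}. Neutral Higgs boson exchange is treated in
Sec.~\ref{higgs}, and numbers are given in Sec.~\ref{num}. We conclude in
Sec.~\ref{summary}.

%**************************************************************
\section{Modified Minimal Flavour Violation and CP}\label{mfv}
%**************************************************************

A model is of the $\MFV$ type if flavour-changing neutral currents vanish to
all orders when the CKM matrix $V$ becomes the unit matrix \cite{beku}. In the
MSSM, the matrices $A_U$, $A_D$, $M^2_{\tilde U_R}$ and $M^2_{\tilde D_R}$ are
then taken to be diagonal in the super-CKM basis, and the trilinear terms are
proportional to the quark Yukawa couplings. As in Ref.~\cite{beku}, we assume
that there is no CP-violating phase other than the one in $V$. The left-handed
squark masses obey $M^2_{\tilde D_L}=V^\dagger M^2_{\tilde U_L}V$, and
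Refs.~\cite{urban,beku} distinguish three cases.
\begin{itemize}
\item {\bf Scenario (A):} both matrices are multiples of the unit matrix.
\item {\bf Scenario (B):} $M^2_{\tilde D_L}$ is diagonal and non-degenerate.
\item {\bf Scenario (C):} $M^2_{\tilde U_L}$ is diagonal and non-degenerate.
\end{itemize}

We call a model \emph{up-aligned} if, when the Yukawa couplings $h_d$ and
$h_s$ of the down and strange quarks are set to zero,
\begin{itemize}
\item[i)] the Lagrangian is CP invariant, and
\item[ii)] the $d_R$ and $s_R$ quark numbers are conserved.
\end{itemize}
It is understood that the new particles are heavy compared with $m_b$, and
that $V$ is unitary to the accuracy required.

Scenarios (A) and (C) are up-aligned. To see this, use the weak basis in which
the up-type Yukawa matrix is diagonal, and let $V^0$ be the mixing matrix in
the Lagrangian. It appears only in the down-type Yukawa and trilinear
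couplings,
\be
 Y_D=V^0\,\diag(h_d,h_s,h_b),\qquad
 T_D=V^0\,\diag(h_dA_d,h_sA_s,h_bA_b).
\ee
All other couplings are real and flavour diagonal. For $h_d=h_s=0$ only the
third column of $V^0$ is left. Its three phases are removed by rephasing each
quark doublet superfield together with the corresponding up-type singlet,
which leaves the diagonal couplings unchanged. Every parameter is then real,
so i) holds. The $d_R$ and $s_R$ superfields retain only gauge interactions
and diagonal soft masses, so ii) holds too.

This is the familiar disappearance of the CKM phase for two degenerate quarks
\cite{jarlskog}, and it is not spoiled by any splitting of
$M^2_{\tilde U_L}$. Since i) and ii) are symmetries, they are preserved by the
renormalization group. It is therefore irrelevant at which scale scenario (C)
is imposed. In scenario (B), a splitting between $\tilde d_L$ and $\tilde s_L$
keeps the phase physical, and i) fails.

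%**************************************************************
\section{Effective Hamiltonian}\label{heff}
%**************************************************************

With $\lambda_j^q=V_{jb}V_{jq}^*$ and $q=d,s$, we write
\be
 H_{\rm eff}=-\frac{G_F\alpha}{\sqrt2\pi}\,\lambda_t^q
 \sum_{i=10,S,P}\left[c_i^q{\cal O}_i+c_i^{\prime q}{\cal O}_i'\right],
\ee
\be
 {\cal O}_{10}=(\bar q\gamma^\nu P_Lb)(\bar\mu\gamma_\nu\gamma_5\mu),\quad
 {\cal O}_S=m_b(\bar qP_Rb)(\bar\mu\mu),\quad
 {\cal O}_P=m_b(\bar qP_Rb)(\bar\mu\gamma_5\mu).
\ee
The primed operators have the opposite quark chiralities, and $m_q$ in place
of $m_b$. The branching fractions at decay time zero are \cite{beku}
\be\label{rho}
 \rho_q\equiv\br_q/\br_q^\sm=|P_q|^2+|S_q|^2,
\ee
where, with $\beta_q=(1-4m_\mu^2/M_{B_q}^2)^{1/2}$,
\begin{align}
 P_q&=\frac{c_{10}^q-c_{10}^{\prime q}}{c_{10}^\sm}
 +\frac{M_{B_q}^2}{2m_\mu c_{10}^\sm}\,
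  \frac{m_bc_P^q-m_qc_P^{\prime q}}{m_b+m_q},\nonumber\\
 S_q&=\beta_q\,\frac{M_{B_q}^2}{2m_\mu c_{10}^\sm}\,
  \frac{m_bc_S^q-m_qc_S^{\prime q}}{m_b+m_q}.\label{PS}
\end{align}

We claim that in an up-aligned model, for $h_{d,s}\to0$ and to all orders in
the remaining couplings, the primed operators drop out and
\be\label{structure}
 c_i^q=a_t^i+a_u^i\,z_q,\qquad z_q\equiv\lambda_u^q/\lambda_t^q,
\ee
where $a_t^i$ and $a_u^i$ are \emph{real and independent of $q$}.

To prove this, first set $h_d=h_s=0$ and integrate out the heavy particles. By
ii), no operator with a single $d_R$ or $s_R$ field is generated. By i), the
fields can be chosen such that all mass matrices and couplings of the
effective theory are real, and the mass matrices are diagonalized by real
rotations. Let $q_1,q_2$ be a real basis for the two massless left-handed
down-type quarks. The charged-current matrix $U$, with rows $u,c,t$ and
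columns $1,2,b$, is real. Since CP maps each ${\cal O}_i$ to its Hermitian
conjugate, the coefficient $C_{i,n}$ of ${\cal O}_i$ with $q$ replaced by
$q_n$ is real as well.

Now switch on infinitesimal $h_{d,s}$. Their only finite effect is to select
the mass eigenstates, $q_n=\sum_qT_{nq}\,q$, with a unitary $2\times2$ matrix
$T$. The physical CKM elements and Wilson coefficients are then, up to the
common prefactor of $H_{\rm eff}$,
\be
 \lambda_j^q=\sum_nU_{jb}U_{jn}T_{nq}^*,\qquad
 \lambda_t^qc_i^q=\sum_nC_{i,n}T_{nq}^* .
\ee
The real two-vectors $U_{tb}U_{tn}$ and $U_{ub}U_{un}$ are linearly
independent, because $z_d\ne z_s$. Hence
$C_{i,n}=a_t^i\,U_{tb}U_{tn}+a_u^i\,U_{ub}U_{un}$ with real $a^i_{t,u}$, which
gives \eq{structure}. That equation is invariant under rephasing of the
quarks, so it holds in any phase convention.

By ii), corrections to the unprimed coefficients start at order $h_s^2$, which
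is about $3\times10^{-4}$ for $\tan\beta=60$. Terms linear in $m_s$ come from
the primed operators and from the kinematic factors in \eq{PS}. We drop them
for the moment, so that $M_{B_d}=M_{B_s}\equiv M_B$ in \eq{PS}, and restore
them in Sec.~\ref{num}. The factor $\kappa$ is always kept at its physical
value. In this limit $P_q$ and $S_q$ also have the form (\ref{structure}).

%**************************************************************
\section{The range of \boldmath$R$}\label{range}
%**************************************************************

\subsection*{Scenarios (A) and (C)}

Consider $A_q=a_t\lambda_t^q+a_u\lambda_u^q$ with real $a_{t,u}$. In the
standard parametrization of $V$ \cite{pdg},
\be
 A_d=c_{12}e^{-i\delta}w_1-s_{12}w_2,\qquad
 A_s=s_{12}e^{-i\delta}w_1+c_{12}w_2,
\ee
where
\be\label{w}
 w_1=s_{13}c_{13}(a_u-c_{23}^2a_t),\qquad w_2=-s_{23}c_{23}c_{13}\,a_t .
\ee
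The map from $(a_t,a_u)$ to $(w_1,w_2)$ is real and invertible. Setting
$w_1=w\sin\psi$ and $w_2=w\cos\psi$, we find
\begin{align}
 |A_{s,d}|^2&=\tfrac12w^2\left[1\pm\left(\cos2\theta_{12}\cos2\psi
   +\sin2\theta_{12}\cos\delta\sin2\psi\right)\right]\nonumber\\
 &=\tfrac12w^2\left[1\pm\cos\chi\,\cos2(\psi-\psi_0)\right],\label{Asq}
\end{align}
with the upper sign for $A_s$, and
\be\label{chi}
 \sin\chi=\sin2\theta_{12}\sin\delta,\qquad
 \tan2\psi_0=\tan2\theta_{12}\cos\delta .
\ee
It follows that
\be\label{single}
 \tan^2(\chi/2)\,|A_s|^2\le|A_d|^2\le\cot^2(\chi/2)\,|A_s|^2,
\ee
and that every ratio between these limits occurs for some $\psi$.

Both $\lambda_t^qP_q$ and $\lambda_t^qS_q$ are amplitudes of this type. Adding
the two inequalities and using Eqs.~(\ref{rsm}) and (\ref{rho}), we obtain our
main result:
\be\label{main}
 \boxed{\;R_-\equiv\kappa\tan^2\frac\chi2\;\le\;R\;\le\;
 \kappa\cot^2\frac\chi2\equiv R_+\;}
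\ee
It holds in every up-aligned model, whatever the masses of the new particles
and the value of $\tan\beta$. The endpoints do not depend on $|V_{ub}|$ or
$|V_{cb}|$, and they obey
\be\label{product}
 R_-R_+=\kappa^2 .
\ee
Expanding $\tan^2(\chi/2)$ in $\tan^2\theta_{12}$ reproduces the CKM factor in
the SM bound of Ref.~\cite{fr}.

The SM corresponds to $a_u=0$, that is,
$\tan\psi_\sm=s_{13}c_{23}/s_{23}$. From \eq{Asq},
\be\label{smpos}
 R_\sm=\kappa\,\frac{\tan^2(\chi/2)+\tan^2(\psi_\sm-\psi_0)}
 {1+\tan^2(\chi/2)\tan^2(\psi_\sm-\psi_0)} .
\ee
The angles $\psi_\sm$ and $\psi_0$ happen to be almost equal, which reflects
the nearly right angle $\alpha$ of the unitarity triangle. The SM therefore
lies almost at the bottom of the interval (\ref{main}).

Equation (\ref{main}) cannot be improved within the up-aligned class. Add to
the SM the operator
\be\label{contact}
 (\bar Q\,X\gamma^\nu Q)(\bar\mu_R\gamma_\nu\mu_R),
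\ee
where $Q$ are the quark doublets in the down-quark basis, and take
$X=V^\dagger\diag(g_u,0,g_t)V$ with real $g_{u,t}$. This model is up-aligned
and of the $\MFV$ type. The couplings $g_{u,t}$ shift $a^{10}_{u,t}$
independently, so every $R$ in $[R_-,R_+]$ is attained.

\subsection*{Scenario (B) and general $\MFV$}

Condition i) cannot be omitted. In \eq{contact} take instead
$X=D\,V^\dagger\diag(0,0,1)V+{\rm h.c.}$, with real $D=\diag(g_d,g_s,0)$. As in
scenario (B), this distinguishes $d_L$ from $s_L$. The model is again of the
$\MFV$ type and contains no new phase. But now $X_{qb}=g_q\lambda_t^q$, so
$c_{10}^d$ and $c_{10}^s$ are independent and $R$ can take any non-negative
value. The definition of $\MFV$ alone thus places no bound on $R$.

\subsection*{CP violation in $\Bs$}

Equation (\ref{structure}) also ties the phases of the two decays together.
Define
\be\label{sigma}
 r_0=\left|\frac{V_{td}}{V_{ts}}\right|^2,\qquad
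 \sigma=\frac{\re(z_d-z_s)}{\im z_d},\qquad n=1+\sigma^2-r_0^2 .
\ee
Unitarity gives
$\im(\lambda_u^s\lambda_t^{s*})=-\im(\lambda_u^d\lambda_t^{d*})$, and hence
$\im z_s=-r_0\,\im z_d$. In terms of the real two-vectors
$\vec x=\re(P_s,S_s)$ and $\vec u=\im(P_d,S_d)$,
\be\label{map}
 (P_s,S_s)=\vec x-ir_0\vec u,\qquad (P_d,S_d)=\vec x+\sigma\vec u+i\vec u .
\ee
Therefore $\rho_d-\rho_s=2\sigma\,\vec x\cdot\vec u+n|\vec u|^2$. With
$t=|\vec u|/\sqrt{\rho_s}$ and $|\vec x|\le\sqrt{\rho_s}$, this implies
$R/R_\sm-1\ge nt^2-2|\sigma|t$.

If the $B_s$ mixing phase has its SM value, the mixing-induced CP asymmetry is
${\cal A}_{\rm mix}=\im(P_s^2-S_s^2)/\rho_s$, up to a conventional sign
\cite{debruyn}. By \eq{map} and the Cauchy--Schwarz inequality,
$|{\cal A}_{\rm mix}|\le2r_0t$. Eliminating $t$ gives
\be\label{cp}
 |{\cal A}_{\rm mix}|\le\frac{2r_0}{n}
 \left[\,|\sigma|+\sqrt{\sigma^2+n\,(R/R_\sm-1)}\,\right].
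\ee
A measurement of the CP-even ratio $R$ thus bounds CP violation in $\Bs$.

%**************************************************************
\section{Neutral Higgs boson contributions}\label{higgs}
%**************************************************************

We now specialize to scenario (C) with large $\tan\beta$ and superpartners
much heavier than the Higgs bosons. The results of this section are not
all-order statements. They hold at leading order in $1/\tan\beta$ and
$v/M_{\rm SUSY}$, where $v=174$~GeV, for tree-level Higgs exchange with
resummed one-loop couplings and the tree-level Higgs potential.

Squark loops generate a coupling $EY_D$ of the down-type quarks to the Higgs
doublet $H_u$ \cite{bk,dp}. In the up-quark basis
$E=\diag(\epsilon_u,\epsilon_c,\epsilon_t)$ is real. For $b_R$ couplings at
$h_{d,s}=0$, the only right-handed down squark that enters is $\tilde b_R$. If
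$M^2_{\tilde D_R}$ is a multiple of the unit matrix, the same $E$ applies to
$d_R$ and $s_R$. The mass matrix is $v\cos\beta\,(1+E\tan\beta)Y_D$. Solving
for $Y_D$ gives the coupling of the heavy neutral Higgs field $H$, a complex
field of mass $M_A$, to the mass eigenstates \cite{dp}:
\be\label{lag}
 {\cal L}=-JH+{\rm h.c.},\qquad
 J=\frac{\tan\beta}{v}\Big[\sum_{j,l}K_{jl}\,m_l\,\bar d_jP_Rd_l
   +k_\mu m_\mu\,\bar\mu P_R\mu\Big],
\ee
\be
 K=V^\dagger\diag(k_u,k_c,k_t)V,\qquad k_j=\frac1{1+\epsilon_j\tan\beta}.
\ee
Here $k_\mu$ is the corresponding threshold factor of the muon. Integrating
out $H$ gives $H_{\rm eff}=-JJ^\dagger/M_A^2$, so that $c_{10}=c_{10}^\sm$ and
\be\label{cS}
 c_S^q=-c_P^q=\frac{2\pi}{\alpha}\,
 \frac{k_\mu m_\mu\tan^2\beta}{M_A^2}\,\frac{K_{qb}}{\lambda_t^q}.
\ee
For degenerate $M^2_{\tilde D_R}$ one also finds
$c_S^{\prime q}=c_P^{\prime q}=c_S^q$. Neglecting $m_\mu^2/M_B^2$ and using
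unitarity, we have
\be\label{Z}
 P_q=1-Z_q,\qquad S_q=Z_q,\qquad Z_q=Z_t+Z_uz_q,
\ee
\be\label{N}
 Z_{t,u}=N\,(k_{t,u}-k_c),\qquad
 N=\frac{\pi k_\mu M_B^2\tan^2\beta}{\alpha\,c_{10}^\sm M_A^2}.
\ee

\subsection*{The allowed region}

From \eq{Z},
\be\label{half}
 \rho_q=\tfrac12+\tfrac12|W_q|^2,\qquad W_q=1-2Z_q .
\ee
The floor $\rho_q\ge1/2$ is well known \cite{acsy}. Since $\lambda_t^qW_q$ is
again an amplitude of the type $A_q$, \eq{single} yields
\be\label{wedge}
 R_-\left(\br_s-\tfrac12\br_s^\sm\right)\le\br_d-\tfrac12\br_d^\sm
 \le R_+\left(\br_s-\tfrac12\br_s^\sm\right).
\ee
Conversely, each point of this wedge corresponds to some real $(Z_t,Z_u)$, as
one sees by varying $w$ and $\psi$ in \eq{Asq}.

Gluino loops alone suffice to produce these values. Their contribution is
\be
 \epsilon_j=\frac{2\alpha_s}{3\pi}\,\mu M_{\tilde g}\int_0^\infty
 \frac{x\,dx}{(x+M_{\tilde g}^2)(x+m_{\tilde b_R}^2)(x+m^2_{\tilde j_L})},
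 \qquad j=u,c,t .
\ee
Take $\mu=M_{\tilde g}=m_{\tilde b_R}$. As $m_{\tilde j_L}$ grows from
$M_{\tilde g}$ to infinity, $\epsilon_j$ falls continuously from
$\alpha_s/3\pi$ to zero. The three $k_j$ therefore range independently over
$(k_0,1)$, with $k_0=1/(1+\alpha_s\tan\beta/3\pi)$. This covers all
$(Z_t,Z_u)$ for which $|Z_t|$, $|Z_u|$ and $|Z_t-Z_u|$ are below $|N|(1-k_0)$.
Any given point of the wedge is thus reached once $|N|$ is large enough.

The large values of $R$ found in Ref.~\cite{beku} involved a cancellation
between chargino and gluino terms. No such cancellation is necessary. If only
$\tilde u_L$ is split from the other squarks and the gluino loop dominates,
then $Z_t=0$ and $R\to\kappa|V_{ud}/V_{us}|^2\simeq12.6$ for large $|Z_u|$.

\subsection*{The constraint from $\Delta M_K$}

An excess in $R$ requires $Z_u\ne0$. Let $\eta=|Z_u\,\im z_d|$. Then
$|\im W_d|=2\eta$ and $|\re W_d|\le|W_s|+2|\sigma|\eta$, so \eq{half} gives
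\be\label{excess}
 \frac{R}{R_\sm}\le1+\frac{2|\sigma|\,\eta\sqrt{2\rho_s-1}
 +2(1+\sigma^2)\,\eta^2}{\rho_s}.
\ee

For degenerate $M^2_{\tilde D_R}$, the same parameter $Z_u$ enters
$K^0$--$\bar K^0$ mixing, where it is suppressed only by the Cabibbo angle.
Equation (\ref{lag}) gives
\be\label{dS2}
 H_{\rm eff}^{\Delta S=2}=-\frac{m_dm_s\tan^2\beta}{v^2M_A^2}\,K_{sd}^2\,
 (\bar sP_Rd)(\bar sP_Ld),
\ee
\be
 K_{sd}=V_{us}^*V_{ud}\,\frac{Z_u+z_KZ_t}{N},\qquad
 z_K=\frac{V_{ts}^*V_{td}}{V_{us}^*V_{ud}} .
\ee
Operators with two equal chiralities are absent at this order \cite{gjnt}. At
leading logarithmic order in QCD, the coefficient in \eq{dS2} runs like
$m_dm_s$ and induces no other operator \cite{bju}. We may therefore evaluate
the masses at the scale of the matrix element,
\be
 \langle\bar K^0|(\bar sP_Rd)(\bar sP_Ld)|K^0\rangle
 =\frac{M_K^4f_K^2B_4}{2(m_d+m_s)^2}.
\ee
The Higgs contribution to the mass difference is then
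\be\label{dMK}
 \Delta M_K^H=-\Lambda^2\,\Delta M_K^{\rm exp}\,\frac{\tan^2\beta}{M_A^2}\,
 \frac{\re\!\left[(Z_u+z_KZ_t)^2\right]}{N^2},
\ee
where
\be\label{Lambda}
 \Lambda^2=\frac{M_K^3f_K^2B_4\,|V_{us}V_{ud}|^2}{2v^2\,\Delta M_K^{\rm exp}}\,
 \frac{m_dm_s}{(m_d+m_s)^2}.
\ee

Put $\xi=|\Delta M_K^H|/\Delta M_K^{\rm exp}$. Equation (\ref{dMK}) implies
\be
 (Z_u+Z_t\,\re z_K)^2\le
 \frac{\xi N^2M_A^2}{\Lambda^2\tan^2\beta}+(Z_t\,\im z_K)^2 .
\ee
Taking the square root and inserting $N$ from \eq{N}, we arrive at
\be\label{eta}
 \eta\le|\im z_d|\left[\frac{\pi M_B^2\,|k_\mu|\sqrt\xi}
 {\alpha|c_{10}^\sm|\,\Lambda}\,\frac{\tan\beta}{M_A}
 +\sqrt2\,|z_KZ_t|\right].
\ee
The last term is controlled by $\br_s$, because
\be\label{Zt}
 |Z_t|\le|Z_s|+|Z_uz_s|,\qquad
 |Z_s|\le\tfrac12\big(1+\sqrt{2\rho_s-1}\,\big).
\ee
Equations (\ref{excess}) and (\ref{eta}) bound $R$ from above. The squark and
gluino masses, $A_U$ and the resummation factors $k_{u,c,t}$ have all dropped
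out. Unlike the box-diagram constraints on squark mass splittings, this bound
does not weaken as the superpartners become heavy.

%**************************************************************
\section{Numerical analysis}\label{num}
%**************************************************************

All numbers below are direct evaluations of the preceding formulae. We use
$s_{12}=0.22501$, $s_{13}=0.003732$, $s_{23}=0.04183$ and $\delta=1.147$
\cite{pdg}, which give
\be
 \sin\chi=0.400,\qquad\psi_0=0.0990,\qquad\psi_\sm=0.0889,\qquad r_0=0.0436,
\ee
\be
 z_d=0.0117-0.4239\,i,\qquad z_s=-0.0088+0.0185\,i,\qquad\sigma=-0.048,
\ee
and $|z_K|=1.6\times10^{-3}$.

\subsection*{Up-aligned models}

Equations (\ref{main}) and (\ref{smpos}) yield
\be
 R_-=0.0435\,\kappa=0.998\,R_\sm,\qquad R_+=23.0\,\kappa\simeq15 .
\ee
The ratio $R_-/R_\sm$ stays above $0.99$ for $63^\circ\le\delta\le72^\circ$.

The unconstrained scan in \eq{scan} provides a check of \eq{product}. The
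geometric mean of its endpoints is $0.73$, while the decay constants of
Ref.~\cite{beku} give $\kappa\simeq0.74$ for equal lifetimes.

The measured ratio is related to $R$ by \cite{debruyn}
\be\label{bar}
 \frac{\bar R}{\bar R_\sm}=\frac{R}{R_\sm}\,
 \frac{1+y_s}{1+y_s{\cal A}_{\Delta\Gamma}},\qquad
 |{\cal A}_{\Delta\Gamma}|\le1,\qquad
 y_s=\frac{\Delta\Gamma_s}{2\Gamma_s}\simeq0.064 .
\ee
The last factor lies between $1$ and $1.14$. A lower bound on $R/R_\sm$
therefore applies directly to $\bar R/\bar R_\sm$, and an experimental upper
bound on $\bar R/\bar R_\sm$ applies to $R/R_\sm$. At two standard deviations,
\eq{exp} gives $R\lesssim2.3\,R_\sm$, and \eq{cp} becomes
\be
 |{\cal A}_{\rm mix}|\lesssim0.1 .
\ee

\subsection*{Effect of the strange quark mass}

We restore the light quark masses for $c_S=-c_P$ and $c_S'=c_P'=\omega c_S$.
The case $\omega=0$ is the approximation of Refs.~\cite{urban,beku}, and
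$\omega=1$ corresponds to degenerate $M^2_{\tilde D_R}$. Let hats denote
quantities with $m_{d,s}=0$, $\beta_q=1$ and $M_B=M_{B_d}$. For any
$c_{10}^q$, with $c_{10}^{\prime q}$ neglected, \eq{PS} reads
\be
 \begin{pmatrix}P_q\\S_q\end{pmatrix}
 =\begin{pmatrix}1&1-p_q\\0&s_q\end{pmatrix}
 \begin{pmatrix}\hat P_q\\\hat S_q\end{pmatrix},
\ee
\be
 p_q=\frac{M_{B_q}^2}{M_{B_d}^2}\,\frac{m_b+\omega m_q}{m_b+m_q},\qquad
 s_q=\beta_q\,\frac{M_{B_q}^2}{M_{B_d}^2}\,\frac{m_b-\omega m_q}{m_b+m_q}.
\ee
Hence $\rho_q/\hat\rho_q$ lies between the squared singular values of this
matrix, regardless of any cancellation in the amplitudes. For $m_s/m_b=0.0186$
and $m_s/m_d=20$ the ranges are
\begin{center}
\begin{tabular}{c|ccc}
 $\omega$ & $\rho_d/\hat\rho_d$ & $\rho_s/\hat\rho_s$ & $R/\hat R$\\\hline
 0 & 0.996--1.000 & 0.994--1.034 & 0.963--1.007\\
 1 & 0.995--1.000 & 0.962--1.029 & 0.967--1.040
\end{tabular}
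\end{center}
In both cases $R\ge0.96\,R_\sm$. Together with Eqs.~(\ref{exp}) and
(\ref{bar}), this gives
\be
 \br(\Bd)\ge(0.87\pm0.09)\times10^{-10}.
\ee

\subsection*{Scenario (C) with degenerate right-handed down squarks}

We take $\alpha c_{10}^\sm=-0.0318$, $f_K=155.7$~MeV and
$\Delta M_K^{\rm exp}=3.484\times10^{-15}$~GeV. For $B_4(3~{\rm GeV})$ we use
$0.78$, at the low end of the lattice results \cite{flag}; a larger value
strengthens the bound. Then $\Lambda=155$~GeV, and \eq{eta} becomes
\be\label{etanum}
 \eta\le7.53~{\rm GeV}\;|k_\mu|\sqrt\xi\;\frac{\tan\beta}{M_A}+0.001\,|Z_t| .
\ee
We make the following choices.
\begin{itemize}
\item $\tan\beta/M_A\le60/(2~{\rm TeV})$. For comparison, in the $M_h^{125}$
 benchmark ATLAS excludes $\tan\beta>8$, $19$ and $50$ at $M_A=1$, $1.5$ and
 $2$~TeV \cite{atlas}.
\item $k_\mu^2\,\xi\le1$. For a small muon threshold correction, this says
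 that Higgs exchange alone does not exceed the measured $\Delta M_K$.
\item $0.7\le\rho_s\le1.4$. This covers the two-standard-deviation range of
 \eq{exp}, with $\bar\br_s^\sm=(3.66\pm0.14)\times10^{-9}$ \cite{bbs}, for any
 ${\cal A}_{\Delta\Gamma}$.
\end{itemize}
Equations (\ref{Zt}) and (\ref{etanum}) then give $\eta<0.228$. The right-hand
side of \eq{excess} is largest at the smallest allowed value,
$\hat\rho_s=0.68$, where it equals $1.173$. Including the mass corrections, we
obtain
\be\label{window}
 0.96\lesssim R/R_\sm\lesssim1.22 .
\ee
For the time-integrated ratio the upper end is multiplied by the factor in
\eq{bar}, which the effective lifetime measures, and is at most $1.39$. The
direct measurement is $\bar R/\bar R_\sm=1.25^{+0.50}_{-0.43}$. The upper end
of \eq{window} depends on the choices listed above, and on the degeneracy of
$M^2_{\tilde D_R}$. Very heavy $\tilde d_R$ and $\tilde s_R$ would suppress the
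coupling in \eq{dS2}. The lower end needs none of these conditions.

The same equations bear on the points of Refs.~\cite{urban,beku} with
$R=O(1)$, $\br_d\sim10^{-7}$ and degenerate $M^2_{\tilde D_R}$. For
$\tan\beta=60$ and $M_A=100$~GeV, the values $\rho_d=10^3$ and $\rho_s\le70$
require $k_\mu^2\xi\gtrsim20$, far above the measured $\Delta M_K$. This is
only an indication, since those spectra are too light for the expansion in
$v/M_{\rm SUSY}$ to be accurate.

%**************************************************************
\section{Summary and conclusions}\label{summary}
%**************************************************************

Scenario (C) of the MSSM with $\MFV$ conserves CP when the down and strange
Yukawa couplings vanish. In any model with this property and conserved $d_R$
and $s_R$ numbers in the same limit, the $b\to d$ and $b\to s$ coefficients of
each operator depend on the same two real numbers, to all orders. This fixes
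the range of $R$ to be
$[\kappa\tan^2(\chi/2),\,\kappa\cot^2(\chi/2)]$, with
$\sin\chi=\sin2\theta_{12}\sin\delta$. The result explains both ends of the
unconstrained scan of Ref.~\cite{beku}, extends beyond supersymmetry, and is
optimal for this class of models. It also limits the mixing-induced CP
asymmetry in $\Bs$ to about $10\%$, given the measured $R$ and a standard
mixing phase.

For heavy superpartners and large $\tan\beta$, the two branching fractions lie
in the wedge (\ref{wedge}). If the right-handed down squarks are degenerate,
the coupling that raises $R$ also contributes to $\Delta M_K$. Under the
conditions stated in Sec.~\ref{num}, this leaves
$0.96\lesssim R/R_\sm\lesssim1.22$.

These bounds can be tested as the $\Bd$ measurement improves. A value of $R$
well below $R_\sm$ would exclude scenario (C) at any superpartner mass, unless
it is supplemented by new CP-violating phases.

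\end{document}
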